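\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sign}{sign}
\newcommand{\s}{\setminus}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\title{The active bijection for oriented matroid perspectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
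\maketitle

\begin{abstract}
\noindent
The active bijection of Gioan and Las Vergnas matches the activity classes of reorientations of an ordered oriented matroid with its bases. We extend it to every oriented matroid perspective $M\to N$, with no realizability or factorization hypothesis. Their bijection is the case $M=N$. The extension preserves activities and active filtrations, commutes with duality, and refines to a bijection between reorientations and subsets. It is canonical up to at most $d$ signs, where $d=r(M)-r(N)$, and this is optimal.

For $d\le2$, which includes perspectives that do not factor, we characterize the bijection by a full optimality criterion and invert it by a single pass. For uniform oriented matroids this criterion is hereditary, that is, stable under deletion and contraction. The bound is sharp: for every $d\ge3$ we construct a uniform perspective that has no hereditary bijection.
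\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

Two oriented matroids on a linearly ordered set $E$ form a \emph{perspective} $M\to N$ if every circuit of $M$ is a vector of $N$. Linear maps, graph homomorphisms and graphs embedded in orientable surfaces give examples. Las Vergnas found two expressions for the Tutte polynomial of a perspective (notation is in Section~\ref{sec:prelim}). One is a sum over the \emph{bases} of $M\to N$, by which we mean the sets that are independent in $M$ and spanning in $N$ \cite{LV99}:
\begin{equation}\label{eq:bases}
t(M,N;x,y,z)=\sum_{B}x^{|\Int_N(B)|}\,y^{|\Ext_M(B)|}\,z^{r(M)-|B|}.
\end{equation}
The other is a sum over reorientations \cite{LV84}:
\begin{equation}\label{eq:ori}
t(M,N;x,y,1)=\sum_{\sigma\in\{+,-\}^E}\Bigl(\frac x2\Bigr)^{|O^*(\sigma N)|}\Bigl(\frac y2\Bigr)^{|O(\sigma M)|}.
\end{equation}
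For $M=N$, the main theorem of Gioan and Las Vergnas in \cite{AB2b} explains the equality of these sums by a canonical correspondence, the \emph{active bijection}. We prove that theorem for all perspectives.

\medskip
The closest earlier work is the following. Gioan \cite{Gi} defined active filtrations and activity classes for perspectives, and announced the extension of the bijection as work in progress. We are not aware of a later construction. The bijections of Backman, Santos and Yuen \cite{BSY} and of Ding \cite{Di} are related to the active bijection, but concern a single oriented matroid or graph. A perspective of ordinary matroids always factors as an extension followed by a contraction, which reduces many questions to a single matroid. In the oriented case such a factorization may not exist, as Richter-Gebert showed \cite{RG}. Wu \cite{Wu} gave an example with $M$ and $N$ realizable and with \emph{rank drop} $d=r(M)-r(N)$ equal to $2$. Our construction uses no factorization.

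\medskip
Here is the definition in brief. Call $\sigma$ \emph{hybrid} if $\sigma M$ is acyclic and $\sigma N$ is totally cyclic. This cannot happen when $M=N$ and $E\neq\emptyset$. The \emph{active basis} of $\sigma$ is given by three rules.
\begin{itemize}
\item \emph{Decomposition.} Split $E$ into the union of the positive circuits of $\sigma M$, the union of the positive cocircuits of $\sigma N$, and the rest. Use the active basis of \cite{AB2b} on the first two parts. The rest carries a hybrid minor.
\item \emph{Adjacency.} If $\sigma$ is hybrid and positive on $\min E$, try to delete $\omega=\max E$. Keep the basis found in the deletion if it defines a flag of faces of the region $\sigma$. Otherwise contract $\omega$, and add $\omega$ to the basis found in the contraction.
\item \emph{Duality.} If $\sigma$ is hybrid and negative on $\min E$, take the complement of the active basis of $-\sigma$ in $N^*\to M^*$.
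\end{itemize}
The main result is Theorem~\ref{th:main}. Table~\ref{table} lists some of the bijections it contains.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
reorientations & subsets & number\\
\hline
all & all & $t(M,N;2,2,1)$\\
activity classes & bases of $M\to N$ & $t(M,N;1,1,1)$\\
activity classes acyclic in $M$ & bases with $\Ext_M=\emptyset$ & $t(M,N;1,0,1)$\\
activity classes totally cyclic in $N$ & bases with $\Int_N=\emptyset$ & $t(M,N;0,1,1)$\\
hybrid & bases with $\Ext_M=\Int_N=\emptyset$ & $t(M,N;0,0,1)$\\
\hline
\end{tabular}
\caption{The active bijections of a perspective and some restrictions.}\label{table}
\end{table}

Section~\ref{sec:dec} gives the decomposition and Section~\ref{sec:hybrid} treats hybrid reorientations. Section~\ref{sec:opt} shows that for $d\le2$ the recursion can be replaced by a sign criterion. The case $d=1$ corresponds to the fully optimal bases of \cite{AB1}, and the case $d=2$ is new. Section~\ref{sec:main} assembles the bijection and adds the variable $z$ to \eqref{eq:ori}. Section~\ref{sec:obstruction} proves that the stability under minors enjoyed by the criterion cannot be achieved for any $d\ge3$. Section~\ref{sec:example} gives an example and says what remains open.

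\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}
We follow \cite{OM} for oriented matroids. Ground sets are finite and linearly ordered. We write $X+e$, $X-e$, $X_{>e}$ and $X_{<e}$ with the obvious meanings, $\cl$ for closure, and $M(F)$ for the restriction to $F$. A signed set and its support have the same name. For $B$ independent and $e\in\cl(B)\s B$, the circuit in $B+e$ is $C(B;e)$. For a basis $B$ and $b\in B$, the fundamental cocircuit positive on $b$ is $C^*(B;b)$.

A \emph{reorientation} is a sign vector $\sigma\in\{+,-\}^E$. Its negative part is $\sigma^-$, and $\sigma M$ is obtained from $M$ by reversing the signs on $\sigma^-$. Subsets and reorientations are restricted to minors without change of notation.

The relation $M\to N$ holds if and only if every cocircuit of $N$ is a covector of $M$, if and only if circuits of $M$ are orthogonal to cocircuits of $N$. It implies $N^*\to M^*$. It passes to minors, and the rank drop of a minor is at most $d$. If $d=0$ then $M=N$.

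\subsection{Subset activities}
Let $P$ be a matroid on $E$ and $X\subseteq E$. Call a circuit $C$ \emph{$X$-positive} if $C-\min C\subseteq X$. Let $\Act_P(X)$ be the set of minima of $X$-positive circuits, and let $\Act^*_P(X)=\Act_{P^*}(E\s X)$. By analogy with reorientations, we call $X$ \emph{acyclic} if $\Act_P(X)=\emptyset$, and \emph{totally cyclic} if $\Act^*_P(X)=\emptyset$. These properties mean, respectively,
\begin{equation}\label{eq:cl}
e\notin\cl(X_{>e})\ \text{ for all }e\in E,\qquad\qquad e\in\cl(E_{<e}\cup X_{>e})\ \text{ for all }e\in E.
\end{equation}
A subset is \emph{inactive} for $M\to N$ if it is acyclic in $M$ and totally cyclic in $N$.

A set $B$ is a basis of $M\to N$ exactly when $\Act_M(B)\cap B=\emptyset$ and $\Act^*_N(B)\subseteq B$. We then write $\Ext_M(B)=\Act_M(B)$ and $\Int_N(B)=\Act^*_N(B)$. By \cite[Section~2]{LV13}, the intervals $[B\s\Int_N(B),\,B\cup\Ext_M(B)]$ partition $2^E$, and $\Act_M$ and $\Act_N^*$ are constant on each of them.

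\subsection{Orientation activities}
The sets $O(P)$ and $O^*(P)$ consist of the minima of the positive circuits and of the positive cocircuits of an oriented matroid $P$. We call $\sigma$ acyclic or totally cyclic in $P$ if $\sigma P$ is so. A circuit of $P$ is \emph{$\sigma$-positive} if it agrees with $\sigma$.

We recall the following from \cite{Gi}. For each $e$, take the union of the positive circuits of $\sigma M$ with minimum at least $e$, and the complement of the union of the positive cocircuits of $\sigma N$ with minimum at least $e$. With $\emptyset$ and $E$, these sets form the \emph{active filtration}
$$\emptyset\subset\dots\subset G\subseteq H\subset\dots\subset E$$
of $\sigma$, where $G$ and $H$ are the unions of all positive circuits of $\sigma M$ and of $\sigma N$. The successive differences below $G$ and above $H$ are the \emph{active parts}. Their minima are the elements of $O(\sigma M)$ and of $O^*(\sigma N)$, respectively. Reversing $\sigma$ on any union of active parts preserves the filtration. The reorientations so obtained form the \emph{activity class} of $\sigma$.

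\subsection{The active bijection of an oriented matroid}
A basis of an ordered matroid also has an active filtration \cite{AB2a}, whose definition we do not need. We use the following result.

\begin{thm}[{\cite[Section 6]{AB2b}}]\label{th:GLV}
Every ordered oriented matroid $P$ has a basis $\alpha(P)$ such that:
\begin{enumerate}
\item $\alpha(P)$ and $P$ have the same active filtration, $\Ext_P(\alpha(P))=O(P)$ and $\Int_P(\alpha(P))=O^*(P)$;
\item $\sigma\mapsto\alpha(\sigma P)$ maps onto the bases of $P$, and its fibres are the activity classes;
\item $\alpha(P^*)=E\s\alpha(P)$, and $\alpha(P)=\alpha(P(F))\uplus\alpha(P/F)$ for the union $F$ of the positive circuits;
\item the fibre of a basis is computed from its fundamental circuits and cocircuits in one pass over $E$.
\end{enumerate}
\end{thm}

\section{Decomposition of subsets and reorientations along a chain of perspectives}\label{sec:dec}

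In this section $X$ is either a subset or a reorientation, and for a subset ``hybrid'' means inactive. For bases of a matroid the decomposition is due to \'Etienne and Las Vergnas \cite{ELV}, and Kayibi \cite{Ka} extended it to matroid perspectives. We prove the form that we need.

\begin{lemma}\label{lem:F}
There is a unique set $F=F_P(X)$ such that $X$ is totally cyclic in $P(F)$ and acyclic in $P/F$. It contains every $X$-positive circuit, and every $F'$ such that $X$ is totally cyclic in $P(F')$.
\end{lemma}

\begin{proof}
For a reorientation this is classical, and $F$ is the union of the positive circuits. Let $X$ be a subset. Start with $F=\emptyset$, and add to $F$ any $X$-positive circuit $C$ of $P/F$ as long as there is one. We check by \eqref{eq:cl} that $X$ stays totally cyclic in $P(F)$. The condition persists for the old elements. The set $X\cap F$ spans $F$, so each $f\in C$ lies in the closure of $(C-f)\cup(X\cap F)$. Each element of this last set is smaller than $f$ or belongs to $X$, as required. This proves existence.

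Suppose now that $X$ is acyclic in $P/F$ and totally cyclic in $P(F')$. If $e=\min(F'\s F)$ existed, we would have $e\in\cl(F'_{<e}\cup X_{>e})\subseteq\cl(F\cup X_{>e})$, against \eqref{eq:cl} in $P/F$. So $F'\subseteq F$, which also gives uniqueness. Finally, the construction may start with any $X$-positive circuit.
\end{proof}

\begin{thm}\label{th:dec}
Let $M_0\to M_1\to\dots\to M_k$. The sets $F_i=F_{M_i}(X)$ form the unique sequence $F_0\subseteq\dots\subseteq F_k$ such that $X$ is
\begin{itemize}
\item totally cyclic in $M_0(F_0)$ and acyclic in $M_k/F_k$;
\item hybrid for $M_{i-1}(F_i)/F_{i-1}\to M_i(F_i)/F_{i-1}$, for $1\le i\le k$.
\end{itemize}
The elements of $\Act_{M_0}(X)$, or of $O(XM_0)$, can be computed in $M_0(F_0)$. Those of $\Act^*_{M_k}(X)$, or of $O^*(XM_k)$, can be computed in $M_k/F_k$.
\end{thm}

\begin{proof}
If $X$ is totally cyclic in $M_{i-1}(F)$, it is so in $M_i(F)$. Hence the sets $F_{M_i}(X)$ are nested. They have the stated properties, because acyclicity passes to restrictions and total cyclicity to contractions.

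Conversely, take a sequence with these properties. We show by descending induction that $X$ is acyclic in $M_i/F_i$. An $X$-positive circuit of $M_{i-1}/F_{i-1}$ is not contained in $F_i$, by the hybrid condition. So its trace on $E\s F_i$ is a nonzero vector of $M_i/F_i$. Any circuit conforming to this trace is $X$-positive, a contradiction. Dually, $X$ is totally cyclic in each $M_i(F_i)$. So $F_i=F_{M_i}(X)$. The last assertions follow from Lemma~\ref{lem:F} and its dual.
\end{proof}

\section{The bijection between hybrid reorientations and inactive sets}\label{sec:hybrid}

Hybrid reorientations and inactive sets satisfy the same deletion/contraction recursion, which goes back to \cite{LV84}. As in the framework of \cite[Section~6]{ABG} for graphs, the recursion leaves a choice whenever both signs of the greatest element are possible. We make all these choices at once by attaching a flag of faces to each inactive set.

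Let $E\ne\emptyset$, $p=\min E$ and $\omega=\max E$. Let $\cI$ be the set of inactive sets containing $p$, and $\cT$ the set of hybrid reorientations with $\sigma_p=+$. If $|E|>1$, define $\cI',\cT'$ likewise for the deletion of $\omega$, and $\cI'',\cT''$ for its contraction. If $\omega$ is a loop of $M$ or an isthmus of $N$, then $\cI=\cT=\emptyset$. If it is neither and $|E|=1$, both sets have one member. We call these cases \emph{trivial}.

\begin{lemma}\label{lem:rec}
In a nontrivial case, $\cI=\cI'\uplus\{B+\omega:B\in\cI''\}$. The number of extensions in $\cT$ of a reorientation $\rho$ of $E-\omega$ is $\mathbf 1_{\cT'}(\rho)+\mathbf 1_{\cT''}(\rho)$. If $\rho\in\cT'$, every extension that is acyclic in $M$ belongs to $\cT$.
\end{lemma}

\begin{proof}
The first claim is immediate from \eqref{eq:cl}. Let $\rho_p=+$. Suppose that $a$ extensions of $\rho$ are acyclic in $M$ and $b$ are totally cyclic in $N$. As $\omega$ is not a loop of $M$, the reorientation $\rho$ is acyclic in $M\backslash\omega$ if and only if $a\ge1$, and in $M/\omega$ if and only if $a=2$. With the dual facts, $\rho\in\cT'$ means $a\ge1$ and $b=2$, while $\rho\in\cT''$ means $a=2$ and $b\ge1$. It remains to see that no extension is hybrid when $a=b=1$. If one were, the other would have a positive circuit of $M$ and a positive cocircuit of $N$, both containing $\omega$. This contradicts orthogonality.
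\end{proof}

\begin{definition}\label{def:adj}
An \emph{atlas} assigns to each $B\in\cI$ a covector $Y_B$ of $M$ with zero set $\cl_M(B)$. A reorientation $\sigma$ is \emph{adjacent} to $B$ if:
\begin{itemize}
\item for $e\in\cl_M(B)\s B$, the elements $e$ and $\min C(B;e)$ have opposite signs in $\sigma C(B;e)$;
\item for $e\notin\cl_M(B)$, we have $\sigma_e=Y_B(e)$.
\end{itemize}
\end{definition}

Note that $\min C(B;e)<e$, since $B$ is inactive.

\begin{lemma}\label{lem:flag}
Let $\sigma$ be adjacent to $B=\{b_1<\dots<b_m\}$ and let $0\le i\le m$. Setting $\sigma$ to zero on $\cl_M(\{b_{i+1},\dots,b_m\})$ gives a covector of $M$. In particular, $\sigma$ is acyclic in $M$.
\end{lemma}

\begin{proof}
Extend $B$ to a basis $\hat B$ of $M$. The covector $Y_B\circ\sigma_{b_1}C^*(\hat B;b_1)\circ\dots\circ\sigma_{b_i}C^*(\hat B;b_i)$ has the stated zero set. At $e\in\cl_M(B)\s B$, its first nonzero term, if any, comes from $\min C(B;e)$. By orthogonality and adjacency, this term equals $\sigma_e$. For the last claim take $i=m$, noting that $M$ has no loop since $\cI\neq\emptyset$.
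\end{proof}

An atlas induces atlases on the two minors by restriction of its covectors. Call a bijection $\theta:\cI\to\cT$ \emph{recursive} if the case is trivial, or if forgetting $\omega$ turns it into recursive bijections $\cI'\to\cT'$ (from the sets avoiding $\omega$) and $\cI''\to\cT''$ (from those containing $\omega$).

\begin{thm}\label{th:hybrid}
For every atlas, there is exactly one recursive bijection $\theta:\cI\to\cT$ such that $\theta(B)$ is adjacent to $B$ for all $B$.
\end{thm}

\begin{proof}
Assume that the case is nontrivial. For $B\in\cI$, the conditions of Definition~\ref{def:adj} at the elements $e\ne\omega$ express adjacency to $B-\omega$ in the relevant minor. So, by induction, the two induced bijections $\theta'$ and $\theta''$ exist and are forced.

For $B\in\cI'$, exactly one extension of $\theta'(B)$ is adjacent to $B$, and it must be $\theta(B)$. It lies in $\cT$ by Lemmas~\ref{lem:flag} and~\ref{lem:rec}. This uses one extension of each member of $\cT'$. By Lemma~\ref{lem:rec}, the unused members of $\cT$ restrict bijectively onto $\cT''$. For $B\in\cI''$ we therefore can, and must, let $\theta(B+\omega)$ be the unused extension of $\theta''(B)$.
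\end{proof}

We now fix an atlas. Take the fundamental bipartite graphs of the lexicographically smallest bases of $M$ and of $N$. The \emph{components} of $M\to N$ are the connected components of the union of these graphs. They are the minimal nonempty common separators of $M$ and $N$, so the dual perspective has the same ones. Let $K$ be the set of their minima. Extract a spanning forest greedily, scanning the edges of the first graph and then those of the second in lexicographic order. There is a unique reorientation $\tau$, positive on $K$, such that the two ends of each forest edge have equal signs in the corresponding fundamental circuit of $\tau M$ or $\tau N$.

\begin{definition}\label{def:gamma}
Normalize the chirotopes of $\tau M$ and $\tau N$ to be positive on their lexicographically smallest bases, sets being listed increasingly. For $B\in\cI$, the set $B-p$ spans $N$. Let $L\subseteq B-p$ be the lexicographically greatest basis of $N$ in it. Let $\hat B=B\cup\{j_1<\dots<j_t\}$ be the lexicographically smallest basis of $M$ containing $B$. The \emph{standard atlas} is given by
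$$\tau Y_B=\chi_{\tau N}(L)\,\chi_{\tau M}(L,\hat B\s L)\cdot\bigl(C^*_{\tau M}(\hat B;j_1)\circ\dots\circ C^*_{\tau M}(\hat B;j_t)\bigr).$$
Let $\theta_{M,N}$ be its bijection. For $\sigma$ hybrid, put
$$\gamma_{M,N}(\sigma)=\begin{cases}\theta_{M,N}^{-1}(\sigma)&\text{if }\sigma_p=+,\\ E\s\theta_{N^*,M^*}^{-1}(-\sigma)&\text{if }\sigma_p=-.\end{cases}$$
If $E=\emptyset$, put $\gamma_{M,N}(\sigma)=\emptyset$.
\end{definition}

\begin{cor}\label{cor:gamma}
The map $\gamma_{M,N}$ is a bijection from hybrid reorientations onto inactive sets, and $\gamma_{N^*,M^*}(-\sigma)=E\s\gamma_{M,N}(\sigma)$. The set $\gamma_{M,N}(\sigma)$ depends only on the perspective $\sigma M\to\sigma N$ and on the signs of $\sigma$ on $K$. If a hybrid reorientation exists, then $|K|\le d$.
\end{cor}

\begin{proof}
Negation and complementation exchange the hybrid reorientations and inactive sets of $M\to N$ with those of $N^*\to M^*$. This gives the first sentence. Replace $M\to N$ by $\rho M\to\rho N$, with $\rho$ positive on $K$. Then $\tau$ becomes $\rho\tau$ and $Y_B$ becomes $\rho Y_B$, so $\theta$ becomes $\rho\theta$. The same holds in the dual. Hence $\gamma_{\rho M,\rho N}(\rho\sigma)=\gamma_{M,N}(\sigma)$, which is the second sentence. Finally, a component that carries a hybrid reorientation has positive rank drop.
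\end{proof}

\begin{observation}\label{obs:optimal}
No bijection can use fewer signs. Reversing a hybrid $\sigma$ on unions of components gives $2^{|K|}$ hybrid reorientations with the same perspective $\sigma M\to\sigma N$, and they need distinct images. We have $|K|=d$ when $M$ is free and $N$ has rank zero.
\end{observation}

\section{A full optimality criterion in rank drop at most two}\label{sec:opt}

The fully optimal basis of \cite{AB1} is characterized by sign conditions on its fundamental circuits and cocircuits. Adjacency retains only the first kind. In this section $d\in\{1,2\}$, and we recover both kinds. The proof converts signs into memberships one element at a time. Compare \cite{BF}, where orientations and subgraphs of a graph are related edge by edge. The last step is a parity argument of the kind used by Bosshard and G\"artner \cite{BG} for unique sink orientations of cubes.

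Let $\cB$ be the family of sets $B\ni p$ such that $B$ is independent in $M$ and $B-p$ spans $N$. We have $\cI\subseteq\cB$, and the sizes in $\cB$ lie between $r(N)+1$ and $r(N)+d$. For $B\in\cB$, call $e\ne p$ \emph{free} if $B\triangle\{e\}\in\cB$. If $e$ is not free, put
$$Z(B;e)=\begin{cases}\text{the circuit of $M$ in }B+e&\text{if }e\notin B,\\ \text{the cocircuit of $N$ in }(E\s B)+p+e&\text{if }e\in B.\end{cases}$$
It contains $e$ and is unique up to sign. If $e$ is free, then $d=2$, the set $L=B\s\{p,e\}$ is a basis of $N$, and $L+p+e$ is a basis of $M$. We then put
$$\kappa(B;e)=\begin{cases}\phantom{-}\chi_N(L)\,\chi_M(L,p,e)&\text{if }e\notin B,\\ -\chi_N(L)\,\chi_M(L,p,e)&\text{if }e\in B.\end{cases}$$
The usual formulas for circuits and cocircuits in terms of a chirotope \cite[Section~3.5]{OM} give:
\begin{itemize}
\item[$(*)$] Signed by $\kappa(B;\cdot)$, the free elements outside $B$, if any, form a cocircuit of $M$. The free elements in $B$, if any, form a circuit of $N$.
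\end{itemize}
For $B\in\cI$, this cocircuit is the covector $Y_B$ of the standard atlas, up to a sign independent of $B$. We choose the sign of $\chi_M$ so that they are equal.

\begin{definition}\label{def:opt}
Let $\sigma_p=+$. A set $B\in\cI$ is \emph{fully optimal} for $\sigma$ if, for every $e\ne p$:
\begin{itemize}
\item if $e$ is not free, then $e$ and $\min Z(B;e)$ have opposite signs in $\sigma Z(B;e)$;
\item if $e$ is free, then $\sigma_e=\kappa(B;e)$.
\end{itemize}
\end{definition}

\begin{thm}\label{th:opt}
Let $d\in\{1,2\}$. Every $\sigma\in\cT$ has exactly one fully optimal set, namely $\gamma_{M,N}(\sigma)$. The preimage of $B\in\cI$ is obtained by setting $\sigma_p=+$ and applying Definition~\ref{def:opt} to the other elements in increasing order.
\end{thm}

We prove a stronger counting statement. Fix a reorientation $\rho$ with $\rho_p=+$, and call a signed set \emph{leading} if it agrees with $\rho$ on its minimum. For $B\in\cB$ and $e\neq p$, let $s_e(B)=\kappa(B;e)$ if $e$ is free. Otherwise let $s_e(B)$ be opposite to the sign of $e$ in the leading version of $Z(B;e)$.

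A \emph{state} is a map $\phi:E-p\to\{+,-,\In,\Out\}$. A set $B\in\cB$ \emph{fits} $\phi$ if $e\in B$ when $\phi(e)=\In$, if $e\notin B$ when $\phi(e)=\Out$, and if $s_e(B)=\phi(e)$ otherwise. A leading circuit $C$ of $M$ \emph{blocks} $\phi$ if $\phi(e)\in\{C_e,\In\}$ for all $e\in C-p$. A leading cocircuit $D$ of $N$ \emph{blocks} $\phi$ if $\phi(e)\in\{D_e,\Out\}$ for all $e\in D-p$. A state that is not blocked is \emph{open}.

\begin{prop}\label{prop:states}
Exactly one member of $\cB$ fits an open state, and none fits a blocked state.
\end{prop}

\begin{proof}
\emph{Step 1: elimination.} Let $C,C'$ be leading circuits with opposite signs at $e$, and let $t=\min(C\cup C')$. Each of them has sign $\rho_t$ or $0$ at $t$, so $t\ne e$. Strong elimination of $e$, keeping $t$, gives a leading circuit that avoids $e$ and takes each of its signs from $C$ or $C'$. The same holds for cocircuits.

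\emph{Step 2: no set fits a blocked state.} If $B$ fits a state blocked by a circuit $C$, then $C_e=s_e(B)$ on $C\s B$. Among leading circuits with this property, choose $C$ with $C\s B$ minimal. This set is nonempty since $B$ is independent. It has no free element, by $(*)$ and orthogonality. Take $e\in C\s B$ and eliminate it between $C$ and the leading version of $Z(B;e)$. The result contradicts minimality. For a cocircuit $D$, argue in the same way with $D\cap(B-p)$.

\emph{Step 3: an identity.} Let $a(\phi)$ be $1$ if $\phi$ is open and $0$ otherwise. Fix $e$ and the values of a state outside $e$, and write $a(v)$ for the state with value $v$ at $e$. We claim that
\begin{equation}\label{eq:identity}
a(+)+a(-)=a(\In)+a(\Out).
\end{equation}
Consider the leading circuits of $M$ and cocircuits of $N$ that satisfy the blocking condition outside $e$. If one avoids $e$, both sides vanish. Otherwise, by Step~1, all these circuits have the same sign $\mu$ at $e$, and all these cocircuits have the same sign $\nu$. The circuits, if any, block exactly the values $\mu$ and $\In$. The cocircuits, if any, block exactly $\nu$ and $\Out$. Such a circuit and such a cocircuit agree on their common elements other than $e$, including $p$. So $\mu\ne\nu$ by orthogonality, and \eqref{eq:identity} follows.

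\emph{Step 4: induction.} The number $n(\phi)$ of sets fitting $\phi$ clearly satisfies \eqref{eq:identity} too. We prove $n=a$ by induction on the size of the set $S$ where $\phi$ takes a sign. If $S=\emptyset$, then $\phi$ is open exactly when $\phi^{-1}(\In)+p\in\cB$, as required. Otherwise, fix the values outside $S$ and consider the $2^{|S|}$ ways to sign $S$. By \eqref{eq:identity} and induction, reversing one sign negates $n-a$. If one of these states is blocked, then $n-a$ vanishes there by Step~2, hence on all of them.

If all are open, repeated use of \eqref{eq:identity} shows that all $2^{|S|}$ ways to fill $S$ with $\In$ and $\Out$ give members of $\cB$. Comparing sizes gives $|S|\le d-1\le1$. So $S=\{e\}$, and these members are two sets $B$ and $B+e$. As $\kappa(B;e)=-\kappa(B+e;e)$, each sign at $e$ is fitted once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
For $B\in\cI$ we have $\min Z(B;e)<e$. So $B$ is fully optimal for exactly one reorientation $\eta(B)$, given by the single pass, and $\eta(B)$ is adjacent to $B$. By Theorem~\ref{th:hybrid}, it suffices to show that $\eta$ is a recursive bijection onto $\cT$.

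Each minor met in the recursion, including $M\to N$ itself, is obtained by contracting $I$ and deleting $J$, where $I\uplus J=E_{>t}$ for some $t$. By Lemma~\ref{lem:rec}, its inactive sets containing $p$ are the traces of the sets $B\in\cI$ with $B_{>t}=I$. Take such a $B$ and let $\rho=\eta(B)$. Let $\phi$ be $\In$ on $I$, $\Out$ on $J$, and $\rho$ elsewhere. Then $B$ fits $\phi$, so $\phi$ is open.

A $\rho$-positive circuit of $M/I\backslash J$ is the trace of a circuit of $M$ that avoids $J$ and has the same minimum. That circuit would block $\phi$. The same holds for cocircuits of $N$, so $\rho$ is hybrid in the minor. Next, let $B'\in\cI$ with $B'_{>t}=I$, and suppose that $\eta(B')$ agrees with $\rho$ up to $t$. Then $B'$ fits $\phi$, so $B'=B$. Thus $\eta$ induces an injection between the sets $\cI$ and $\cT$ of the minor. They have the same size by Theorem~\ref{th:hybrid}.
\end{proof}

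\begin{remark}
Let $P$ be bounded with respect to its smallest element $g$, let $p$ be the next element, and take $M=P\backslash g$, $N=P/g$. By \cite[Definitions 5.1, 5.6 and Theorem 5.9]{AB2b}, the set $\alpha(P)-g+p$ satisfies Definition~\ref{def:opt} for the positive reorientation. So the case $d=1$ recovers the fully optimal basis.
\end{remark}

An optimal basis of a nondegenerate linear program stays optimal when a slack constraint is removed or a tight one is made an equation. The following definition expresses this property.

\begin{definition}\label{def:her}
Let $U$ be a nonempty initial segment of $E$. A bijection $\theta$ from inactive sets to hybrid reorientations is \emph{hereditary outside $U$} if the following holds for all disjoint $I,J\subseteq E\s U$. Restricting $\theta(B)$ to $E\s(I\cup J)$ gives a bijection from the inactive sets $B$ with $I\subseteq B\subseteq E\s J$ onto the hybrid reorientations of $M/I\backslash J\to N/I\backslash J$.
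\end{definition}

\begin{cor}\label{cor:her}
If $M$ and $N$ are uniform and $d\in\{1,2\}$, then $\gamma_{M,N}^{-1}$ is hereditary outside $\{p\}$.
\end{cor}

\begin{proof}
By duality it suffices to treat $\cI$ and $\cT$. By uniformity, $\cI=\cB$ and every $Z(B;e)$ contains $p$. So the signs $s_e(B)$ are those of $\gamma^{-1}_{M,N}(B)$, whatever $\rho$ is. By Proposition~\ref{prop:states}, we need only show that a state $\phi$ is open exactly when its signs, with $+$ at $p$, are hybrid in the corresponding minor.

A blocking circuit, or a circuit lifting a positive circuit of the minor, is a circuit $C$ of $M$ with $C_p\ne-$ and $\phi(e)\in\{C_e,\In\}$ on $C-p$. If $p\notin C$, then $C$ spans $p$, so $C+p$ contains a circuit $C'$ positive at $p$. Replace $C$ by a circuit through $p$ conforming to $C\circ C'$. We may thus assume $C_p=+$. Then $C$ blocks $\phi$ and also gives a nonzero positive vector of the reoriented minor. Cocircuits are treated dually.
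\end{proof}

\section{The active basis of an ordered perspective, and the canonical and refined active bijections}\label{sec:main}

We now combine Sections~\ref{sec:dec} and~\ref{sec:hybrid} with Theorem~\ref{th:GLV}. The rank drop is again arbitrary.

\begin{definition}\label{def:alpha}
Let $\sigma$ be a reorientation, $G=F_M(\sigma)$ and $H=F_N(\sigma)$. The \emph{hybrid minor} of $\sigma$ is $M(H)/G\to N(H)/G$. The \emph{active basis} of $\sigma$ is
$$\alpha_{M,N}(\sigma)=\alpha\bigl(\sigma M(G)\bigr)\ \uplus\ \gamma_{M(H)/G,\,N(H)/G}(\sigma)\ \uplus\ \alpha\bigl(\sigma N/H\bigr).$$
The \emph{refined active map} is
$$\bar\alpha_{M,N}(\sigma)=\alpha_{M,N}(\sigma)\ \triangle\ \bigl(\sigma^-\cap(O(\sigma M)\cup O^*(\sigma N))\bigr).$$
\end{definition}

For a subset $B$, put $G=F_M(B)$ and $H=F_N(B)$. By Theorem~\ref{th:dec}, $B$ is a basis of $M\to N$ exactly when $B\cap G$ is a basis of $M(G)$ and $B\s H$ is a basis of $N/H$. The \emph{active filtration of $B$} then consists of that of $B\cap G$, followed by that of $B\s H$ with $H$ added to each set.

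\begin{thm}\label{th:main}
Let $M\to N$ be any ordered oriented matroid perspective, of rank drop $d$.
\begin{enumerate}
\item The set $B=\alpha_{M,N}(\sigma)$ is a basis of $M\to N$ with the same active filtration as $\sigma$, and
$$\Ext_M(B)=O(\sigma M),\qquad \Int_N(B)=O^*(\sigma N).$$
\item The map $\alpha_{M,N}$ induces a bijection from activity classes onto bases.
\item The map $\bar\alpha_{M,N}$ is a bijection from reorientations onto subsets, and sends each activity class onto the interval of its basis. For $X=\bar\alpha_{M,N}(\sigma)$,
\begin{align*}
\Act_M(X)\s X&=O(\sigma M)\s\sigma^-,& \Act_M(X)\cap X&=O(\sigma M)\cap\sigma^-,\\
\Act^*_N(X)\cap X&=O^*(\sigma N)\s\sigma^-,& \Act^*_N(X)\s X&=O^*(\sigma N)\cap\sigma^-.
\end{align*}
\item We have $\alpha_{N^*,M^*}(-\sigma)=E\s\alpha_{M,N}(\sigma)$.
\item The active basis depends only on the perspective $\sigma M\to\sigma N$ and on at most $d$ signs of $\sigma$, namely those of the minima of the components of the hybrid minor.
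\item For $M=N$, these maps are the canonical and refined active bijections of \cite{AB2b}.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $G\subseteq H$. By Theorem~\ref{th:dec}, a reorientation with $F_M=G$ and $F_N=H$ is an arbitrary triple formed by a totally cyclic reorientation of $M(G)$, a hybrid reorientation of the minor on $H\s G$, and an acyclic reorientation of $N/H$. Likewise, a basis with $F_M=G$ and $F_N=H$ is an arbitrary triple formed by a basis of $M(G)$ without internal activity, an inactive set of that minor, and a basis of $N/H$ without external activity. On both sides, the active elements and the active parts come from the first and third factors. Theorem~\ref{th:GLV} on these factors and Corollary~\ref{cor:gamma} on the middle one give items 1 and 2.

Within an activity class, every choice of signs on $O(\sigma M)\cup O^*(\sigma N)$ occurs exactly once. So $\bar\alpha_{M,N}$ maps the class bijectively onto the interval of its basis. The intervals partition $2^E$, and $\Act_M$ and $\Act^*_N$ are constant on them. This gives item~3.

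In the dual perspective, $(G,H)$ becomes $(E\s H,E\s G)$ and the three minors become their duals. So item~4 follows factor by factor. Item~5 follows from Corollary~\ref{cor:gamma}. If $M=N$ then $G=H$, and item~6 follows from Theorem~\ref{th:GLV}(3) and \cite[Definition~8.1]{AB2b}.
\end{proof}

Summing over each activity class and using \eqref{eq:bases} gives the next formula. Its case $z=1$ is proved in \cite{LV12,Gi}.

\begin{cor}
Writing $O=O(\sigma M)$ and $O^*=O^*(\sigma N)$, we have
$$t(M,N;x+u,y+v,z)=\sum_\sigma x^{|O^*\s\sigma^-|}\,u^{|O^*\cap\sigma^-|}\,y^{|O\s\sigma^-|}\,v^{|O\cap\sigma^-|}\,z^{r(M)-|\alpha_{M,N}(\sigma)|}.$$
\end{cor}

\begin{cor}\label{cor:chain}
Suppose given a chain $M=M_0\to\dots\to M_k=N$ whose steps have rank drop at most $2$. In Definition~\ref{def:alpha}, replace the middle term by the union of the sets $\gamma(\sigma)$ for the $k$ hybrid minors of Theorem~\ref{th:dec}. Then items 1--3 of Theorem~\ref{th:main} hold, and the inverse of the refined map is computable in polynomial time from chirotope oracles for the $M_i$.
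\end{cor}

\begin{proof}
The proof above applies with $k+2$ factors. Given a subset $X$, its basis is $B=(X\cup\Act_N^*(X))\s\Act_M(X)$. Compute the sets $F_{M_i}(B)$ as in Lemma~\ref{lem:F}. Apply Theorem~\ref{th:GLV}(4) to the outer factors, with the signs of the active elements prescribed by item~3. Apply Theorem~\ref{th:opt} to each other nonempty factor or to its dual.
\end{proof}

Such a chain exists whenever $M$ and $N$ come from two nested real subspaces.

\section{An obstruction in every rank drop greater than two}\label{sec:obstruction}

One would like Corollary~\ref{cor:her} to hold for every $d$, perhaps after setting aside more of the first elements. We show that it does not. The idea is that a hereditary bijection behaves, near most points of a large arrangement, like the optimization of a linear form. We take for $N$ the trace of the arrangement on a curved surface with which no linear form is compatible.

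\begin{thm}\label{th:no}
For all $d\ge3$ and $k\ge1$, there is an ordered perspective of uniform oriented matroids, of ranks $d+3$ and $3$, that has no bijection hereditary outside its first $k$ elements.
\end{thm}

\subsection{A rigidity lemma}
Call a linear form on $\R^{d+1}$ \emph{positive} if all its coefficients are positive, and let $a_0=x_1+\dots+x_{d+1}$. Choose a set $\cA\not\ni a_0$ of rational positive forms, dense among positive forms, such that any $d+1$ members of $\cA_0=\cA+a_0$ are independent. For $S\subset\cA_0$, let $V_S$ be the common kernel.

If $a\in S$, the form $a+\varepsilon u$ is positive for small $\varepsilon$ and restricts to $\varepsilon u$ on $V_S$. So, for $S\neq\emptyset$, the subspaces $V_{S+b}$ are dense among the hyperplanes of $V_S$.

\begin{lemma}\label{lem:rigid}
For each $d$-subset $L$ of $\cA_0$, let $\xi_L$ span $V_L$. Suppose that no three vectors $\xi_{S+a},\xi_{S+b},\xi_{S+b'}$ with $|S|=d-1$ are positively dependent. Then some nonzero linear form is nonnegative on every $\xi_L$.
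\end{lemma}

\begin{proof}
By descending induction on $|S|\le d$, we build nonzero forms $c_S$ on $V_S$ such that, for $|S|<d$, the restriction of $c_S$ to each $V_{S+a}$ is a nonnegative multiple of $c_{S+a}$. Then $c_\emptyset$ is the required form. For $|S|=d$, set $c_S(\xi_S)=1$. For $|S|=d-1$, the vectors $\xi_{S+a}$ of the plane $V_S$ are pairwise independent. By Carath\'eodory's theorem their convex hull misses the origin, which gives $c_S$.

Let now $m=\dim V_S\ge3$, and write $V_a,c_a$ for $V_{S+a},c_{S+a}$. On $V_a\cap V_b$, the forms $c_a$ and $c_b$ are nonnegative multiples of one nonzero form. For fixed $a$, the hyperplanes $V_a\cap V_b$ of $V_a$ are distinct, so $c_a$ vanishes on at most one of them.

Suppose $m=3$. Then $|S|=d-2\geq1$, so the planes $V_a$ are dense. Among any four indices there are two, $b_1$ and $b_2$, such that neither $c_{b_1}$ nor $c_{b_2}$ vanishes on $V_{b_1}\cap V_{b_2}$. Let $c$ be a form on $V_S$ restricting to positive multiples of both. In the affine plane $c=1$, the planes $V_{b_1},V_{b_2}$ give two crossing lines $\Lambda_1,\Lambda_2$. Take another index $b$ and a point $y\in V_b$ of this affine plane, on neither line. It is interior to a segment from $\Lambda_1$ to $\Lambda_2$ not contained in $V_b$. A plane $V_{b'}$ close to the span of this segment contains a nearby segment $[y_1,y_2]$, with $y_i\in\Lambda_i$, which crosses $V_b$ at an interior point $y'$. We have $c_{b'}(y_i)\ge0$, so $c_{b'}(y')>0$ because $c_{b'}\ne0$. Hence $c_b(y')\ge0$, and in the limit $c_b(y)\ge0$. Thus $c_b\ge0$ wherever $c>0$ on $V_b$, and we can take $c_S=c$.

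Suppose $m\ge4$. The subspaces $\ker c_a$ have dimension $m-2$, and any two meet in dimension at least $m-3$. The members of such a family either all contain one subspace of dimension $m-3$, or all lie in one hyperplane. The first case is excluded because $\bigcap_aV_a=0$. So they lie in the kernel of a nonzero form $c$, and $c|_{V_a}=\varepsilon_ac_a$, with $\varepsilon_a=0$ for at most one $a$. Two nonzero numbers $\varepsilon_a,\varepsilon_b$ have the same sign unless $c_a$ vanishes on $V_a\cap V_b$, and for each $a$ this excludes at most one $b$. So they all have the same sign, and we take $c_S=\pm c$.
\end{proof}

\subsection{A surface with no compatible direction}
Put $\lambda=2d-1$, $z_1=(1,-2,\dots,-2)$ and $z_2=(2,-1,2,\dots,2)$. Then $a_0(z_1)=-\lambda$, $a_0(z_2)=\lambda$, and $z_1<z_2$ in every coordinate. Choose a continuous curve $\Gamma:\R\to\R^{d+1}$ through $z_1$ and $z_2$, with nondecreasing coordinates and with $a_0(\Gamma(s))=s$. We require, for $s_0=\pm\lambda$, that every standard basis vector be a limit point of
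\begin{equation}\label{eq:stairs}
\frac{\Gamma(s)-\Gamma(s_0)}{s-s_0}\qquad\text{as }s\downarrow s_0.
\end{equation}
For this, use just after $s_0$ a staircase whose steps accumulate at $\Gamma(s_0)$, have lengths $2^{-n^2}$, and run cyclically through the coordinate directions.

In $\R^{d+2}$, with coordinates $(x,w)$, put
$$\Sigma=\{(\Gamma(s),w):s,w\in\R\},\qquad h_0=\lambda-w,\qquad m_1=w+a_0,\qquad m_2=w-a_0,$$
and $\cF=\cA\cup\{m_1,m_2\}$. A \emph{direction system} on $\Phi\subseteq\cF$ chooses, for each independent $(d+1)$-subset $L$ of $\Phi$, one of the two unit vectors $\xi_L$ in its kernel. For a set $Q\subseteq\Sigma$ on which $h_0\ne0$, consider the conditions:
\begin{itemize}
\item[(D1)] no three pairwise independent vectors $\xi_{I+f},\xi_{I+g},\xi_{I+h}$ are positively dependent;
\item[(D2)] for each independent $(d+2)$-subset $A$ of $\Phi$ and each $q\in Q$, the point $\sign(h_0(q))\,q$ is not in the open cone spanned by the $\xi_{A-f}$, $f\in A$.
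\end{itemize}

\begin{lemma}\label{lem:finite}
There are finite sets $\Phi$ and $Q$ for which no direction system satisfies {\rm(D1)} and {\rm(D2)}.
\end{lemma}

\begin{proof}
Each instance of a condition involves finitely many two-valued choices. By compactness, it suffices to rule out a system for $\Phi=\cF$ and $Q=\Sigma\s\{h_0=0\}$. Suppose that there is one.

Identify $\ker m_j$ with $\R^{d+1}$ by forgetting $w$. There $m_{3-j}$ becomes $\pm2a_0$. So Lemma~\ref{lem:rigid} applies to the vectors $\xi_L$ with $m_j\in L$, and gives a nonzero form $c^j$. Both $c^1$ and $c^2$ are nonnegative on the $\xi_L$ with $m_1,m_2\in L$. These vectors span a dense set of lines of $\ker a_0$. Hence
\begin{equation}\label{eq:agree}
c^1(y)\,c^2(y)\ge0\qquad\text{for all }y\in\ker a_0.
\end{equation}

We claim that $c^j(y)\le0$ whenever $(y,w)=\sign(h_0(q))\,q$, where $q\in Q\cap\ker m_j$ and $y$ has coordinates of both signs. Suppose $c^j(y)>0$. Take independent positive forms $u_1,\dots,u_d$ vanishing at $y$. For small $\varepsilon>0$, put
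$$v_0=\varepsilon c^j-(u_1+\dots+u_d),\qquad v_i=\varepsilon c^j+u_i\quad(1\le i\le d).$$
These forms are independent and positive at $y$, and $c^j$ is a combination of them with positive coefficients. These properties are open, and $-v_0,v_1,\dots,v_d$ are positive forms. So we may assume that the latter belong to $\cA$. Let $A$ consist of them and $m_j$. The form $c^j$ is positive on the extreme rays of the cone $v_0,\dots,v_d\ge0$ of $\ker m_j$, so these rays are spanned by the $\xi_{A-f}$, $f\ne m_j$. The open cone of (D2) is therefore given by $v_0,\dots,v_d>0$ and a sign for $m_j$. A small change of the last coordinate of $q$ now violates (D2). This proves the claim.

Apply the claim to $q=(\Gamma(s),s)$ for $s$ near $\lambda$, and to $q=(\Gamma(s),-s)$ for $s$ near $-\lambda$. We get, respectively,
$$(s-\lambda)\,c^2(\Gamma(s))\ge0,\qquad (s+\lambda)\,c^1(\Gamma(s))\le0.$$
So $c^2(z_2)=c^1(z_1)=0$, and by \eqref{eq:stairs} the forms $c^2$ and $-c^1$ have nonnegative coefficients. Let $y=(1,1,-1,-1,0,\dots,0)\in\ker a_0$. Both $y+\frac34z_2$ and $y-\frac34z_1$ have positive coordinates. Hence $c^2(y)>0>c^1(y)$, contradicting \eqref{eq:agree}.
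\end{proof}

\subsection{Proof of Theorem~\ref{th:no}}

\emph{The arrangement.} Take $\Phi$ and $Q$ from Lemma~\ref{lem:finite}. Around each point $v$ of the grid $\delta\{1,\dots,R\}^{d+2}$, place a closed ball of radius $\delta/3$. Since the forms are rational, there are only $O(R)$ distinct affine functions $f-f(v)$ with $f\in\Phi$. Fix $R$ so large that they have fewer than $R^{d+2}$ subsets of size $d$ or $d+1$. Then fix $\delta$ so small that $h_0>0$ on the balls, and that $f(q)-f(v)$ has the sign of $f(q)$ whenever $q\in Q$ and $f(q)\ne0$. Add $k$ copies of $h_0$, which come first in the order and form the set $U$.

We perturb these functions into functions $h_e$, $e\in E$, proportional to $w-g_e(x)-b_e$, such that $g_e-g_f$ or $g_f-g_e$ is a positive form whenever $e\ne f$. For the functions coming from $h_0,m_1,m_2$, take for the $g_e$ distinct multiples of $a_0$. From each function $a-a(v)$, subtract $\varepsilon_ew$, where each $\varepsilon_e>0$ is much smaller than the previous ones. This gives $g_e=a/\varepsilon_e$, and the condition holds. It is an open condition, so we may further assume that any $d+3$ of the $h_e$ are linearly independent. They define a uniform oriented matroid $M$ of rank $d+3$.

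On $\Sigma$, the zero set of $h_e$ is the graph of $s\mapsto g_e(\Gamma(s))+b_e$. Along $\Gamma$, a positive form increases strictly from $-\infty$ to $+\infty$. So any two of these graphs cross exactly once, and for generic $b_e$ no three are concurrent. This pseudoline arrangement, signed by the $h_e$, defines a uniform oriented matroid $N$ of rank $3$ \cite[Chapter~6]{OM}. The sign vector of each point of $\Sigma$ is a covector of $N$. The cocircuits of $N$ are, up to sign, the sign vectors of the crossings. They are covectors of $M$, so $M\to N$.

The perturbation can be arbitrarily small. We take it so small that the functions of $U$ are positive on the balls, and that nonzero signs at points of $Q$ are kept. We also require that, at each grid point, the flats of the independent subsets of $\Phi$ still meet the interior of the ball. Their directions should move so little that the positive dependences in (D1) and the signs of the $f(\xi_{A-f})$ are kept.

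\medskip
\emph{Consequences of heredity.} Suppose that $\theta$ is hereditary outside $U$. View $\R^{d+2}$ as an open hemisphere of the unit sphere of $\R^{d+3}$, so that the $h_e$ become linear. Let $\Omega$ be the convex region of the sphere where the functions of $U$ are positive. It contains the balls.

Call $B\subseteq E\s U$ \emph{visible} if $|B|\ge3$ and the flat of $B$ meets $\Omega$. Then $N/B$ has rank zero, so the positive reorientation of $U$ is hybrid for $(M/B)(U)\to(N/B)(U)$. Hence exactly one inactive set $X$ with $X\s U=B$ has $\theta(X)$ positive on $U$. Put $\sigma^B=\theta(X)$. Definition~\ref{def:her} gives three facts.
\begin{itemize}
\item[(a)] Outside $B$, $\sigma^B$ is the sign vector of a point $y_B\in\Omega$ of the flat of $B$. (Take $I=B$, $J=\emptyset$.)
\item[(b)] If $B$ and $B+e$ are visible, then $\sigma^{B+e}_e=-\sigma^B_e$. (Use injectivity for the minor on $U+e$.)
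\item[(c)] $\sigma^B$ is totally cyclic in $N(U\cup B)$. (Take $I=\emptyset$, $J=E\s(U\cup B)$.)
\end{itemize}
By the choice of $R$, some ball contains no point $y_B$ with $|B|\in\{d,d+1\}$. Identify $\Phi$ with the elements of $E$ attached to the centre of this ball. The line of an independent $(d+1)$-subset $L$ meets $\Omega$ in an arc, which contains $y_L$ and a chord of the ball. Direct the chord away from $y_L$ along the arc, and let $\xi_L$ be the corresponding direction of the unperturbed line. Every other hyperplane crosses the arc at most once. So (a) and (b) give, for each independent $(d+2)$-subset $A$,
\begin{equation}\label{eq:cone}
\sigma^A_f=-\sign h_f(y_{A-f})=\sign f(\xi_{A-f})\qquad(f\in A).
\end{equation}

\emph{The system satisfies} (D2). If $q\in Q$ violated it for $A$, then by \eqref{eq:cone} the sign vector of $q$, multiplied by $\sign h_0(q)$, would equal $\sigma^A$ on $U\cup A$. It is a covector of $N$, which contradicts (c).

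\emph{The system satisfies} (D1). Otherwise the lines of $I+f$, $I+g$, $I+h$ bound a triangle $\Delta$ inside the ball, and its sides form a directed cycle. Since $|I|=d\ge3$, the sign vector of the interior of $\Delta$ is hybrid for the minor on $U\cup\{f,g,h\}$ in which $I$ is contracted. So it is the restriction of some $\theta(X)$, where $B=X\s U$ lies between $I$ and $I\cup\{f,g,h\}$. We cannot have $|B|=d+3$, since $\theta(X)$ must be acyclic in $M/B$. So $B$ is visible and $\theta(X)=\sigma^B$. If $|B|\le d+1$, then (a) puts $y_B$ in $\Delta$, against the choice of the ball. If $|B|=d+2$, then \eqref{eq:cone} shows that both sides of $\Delta$ at the vertex $B$ are directed away from it, which is impossible in a directed cycle.

This contradicts Lemma~\ref{lem:finite}.\qed

\section{An example and a remaining question}\label{sec:example}

Fold a $4$-cycle onto four parallel edges. Then $M$ has the circuits $\pm({+}{-}{+}{-})$, $N$ has the cocircuits $\pm({+}{+}{+}{+})$, and $d=2$. The twelve other reorientations are hybrid, and $t(M,N;0,0,z)=3+6z+3z^2$. The standard atlas corresponds to $\chi_N=+$, and $\chi_M=-$ on increasing triples. Theorem~\ref{th:opt} gives:
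$$\begin{array}{c|cccccc}
B&12&13&14&123&124&134\\ \hline
\sigma&{+}{-}{+}{+}&{+}{-}{-}{+}&{+}{-}{-}{-}&{+}{+}{-}{+}&{+}{+}{-}{-}&{+}{+}{+}{-}
\end{array}$$
For $B=12$, the cocircuit of $N$ forces $\sigma_2=-$, while $3$ and $4$ are free. For $B=123$, the circuit of $M$ forces $\sigma_4=+$, while $2$ and $3$ are free.

One feature of the case $M=N$ is not extended in full. When $d\ge3$ and no chain as in Corollary~\ref{cor:chain} is available, we can invert the bijection only through the recursion of Theorem~\ref{th:hybrid}, for which we have no polynomial bound. Theorem~\ref{th:no} rules out a hereditary criterion. It does not decide whether some other activity preserving bijection has a polynomial-time inverse for all perspectives.

\end{document}
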